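\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\begin{document}

\title{Exact Finite-Size Scaling of the Entanglement Entropy for a Critical Ising Snapshot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular values of an $L\times L$ classical spin configuration define an entanglement entropy $S$. For the critical Ising model, simulations have suggested $S=\log L-2$. We prove that the scaling relation is $S=\log L+\alpha_{c}+L^{-1/4}\Xi_{L}$. The constant $\alpha_{c}$ is given by a variational formula containing only the two-point function, and it is smaller than $-2.12$. The amplitude $\Xi_{L}$ converges in distribution to a random variable that is not constant, so the exponent $1/4$ is exact. This variable is the zeta-regularized entropy of the limiting entanglement spectrum. The regularized trace of the same spectrum vanishes in almost every sample, which excludes a correction of order $L^{-1/4}\log L$. The proof compares the log-determinant of the snapshot with random matrix theory, with an error bound that is uniform from the lattice scale to the system size.
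\end{abstract}
\maketitle

\section{Introduction}

The entropy of a reduced density matrix is a standard probe of criticality. In a critical quantum chain it grows as $(c/3)\log L$, where $c$ is the central charge~\cite{Calabrese}. Matsueda~\cite{Matsueda} proposed a classical counterpart. One snapshot of a two-dimensional spin model is read as a matrix, and its normalized squared singular values $\lambda_{n}$ take the place of the entanglement eigenvalues. From Monte Carlo data at $T_{c}$, he inferred for the full entropy and for the entropy truncated at a small rank $\chi$
\begin{equation}
S=\log L-2,\qquad S_{\chi}=\tfrac{1}{6}\log\chi+\text{const}. \label{old}
\end{equation}

Later work has concentrated on the second relation and on the eigenvalue distribution. Imura {\it et al.}~\cite{Imura} approximated the density matrix by the matrix of correlation functions. They obtained $\lambda_{n}\propto n^{\eta-1}$ and $S_{\chi}\sim\chi^{\eta}\log(\chi/a)$ with $\eta=1/4$ (see also Refs.~\cite{Comment,Lee}). Heavy-tailed spectra of symmetrized snapshots were studied in Refs.~\cite{Saberi,Saberi2}, and \"Onder, Saberi, and Moessner~\cite{Onder} recently described their bulk density by a vector Dyson equation within a Gaussian approximation. For stationary Gaussian fields, and for functions of independent variables, such an equation is known to give the limiting eigenvalue distribution~\cite{BKV,Banna}.

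These results do not determine the size dependence of $S$. The largest eigenvalue alone contributes a random term of order $L^{-1/4}\log L$. The first few eigenvalues are governed by the non-Gaussian magnetization field~\cite{CGN}, which no Dyson equation describes, and their contributions form a divergent series. Thus the top of the spectrum has to be matched with the bulk to within the weight of a single eigenvalue.

The purpose of this paper is to carry out this matching rigorously. We obtain the constant term of $S$, the leading correction, and the limiting distribution of that correction. Neither relation in Eq.~(\ref{old}) survives the large-$L$ limit.

In Sec.~II we state the results and list the known facts that we use. In Sec.~III the snapshot is divided into conditionally independent blocks. Section~IV treats random matrices with independent blocks, and Sec.~V compares them with the infinite lattice. The scaling relation is derived in Sec.~VI and discussed in Sec.~VII.

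\section{Method}

\subsection{Snapshot entropy and scaling relation}

We consider the square-lattice Ising model $H=-J\sum_{\langle z,z'\rangle}\sigma_{z}\sigma_{z'}$ at $T_{c}=2J/\log(1+\sqrt{2})$. The snapshot is the matrix $m(x,y)=\sigma_{(x,y)}$ with $0\le x,y<L$. It is taken either from the $L\times L$ torus, as in Ref.~\cite{Matsueda}, or from a window in the infinite lattice. The proof covers both cases. Let $\lambda_{1}\ge\lambda_{2}\ge\cdots$ be the eigenvalues of $mm^{T}/L^{2}$. They sum to one, and
\begin{equation}
S=-\sum_{n=1}^{L}\lambda_{n}\log\lambda_{n}.
\end{equation}

Let $G(z)=\av{\sigma_{0}\sigma_{z}}$ be the correlation function of the infinite lattice and $f(k,k')$ its Fourier transform. With $\int_{k}=\int_{-\pi}^{\pi}dk/2\pi$, we define
\begin{align}
F(w)&=\inf_{0<v\le1}\Big[2\int_{k}(v-1-\log v)+w\int_{k}\int_{k'}v(k)f(k,k')v(k')\Big], \label{F}\\
\alpha_{c}&=\int_{0}^{\infty}\big[F(w)-\log(1+w)\big]\frac{dw}{w^{2}}, \label{alpha}
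\end{align}
where the infimum is over functions $v(k)$. Then we define $\Xi_{L}$ by
\begin{equation}
S=\log L+\alpha_{c}+L^{-1/4}\,\Xi_{L}. \label{main}
\end{equation}
We will prove the following statements for $L\to\infty$.
\begin{enumerate}
\item[(i)] The sequence $\mu_{n}^{(L)}=L^{1/4}\lambda_{n}$ converges in distribution, in the space of square-summable sequences, to a random sequence $\mu_{n}$. With probability one, $\zeta(s)=\sum_{n}\mu_{n}^{s}$ converges for ${\rm Re}\,s>4/3$, continues meromorphically to ${\rm Re}\,s>40/41$, and obeys the sum rule $\zeta(1)=0$.
\item[(ii)] $\Xi_{L}$ converges in distribution to $\Xi=-\zeta'(1)$, and $\av{\Xi_{L}}$ converges to the finite number $\av{\Xi}$.
\item[(iii)] The distribution of $\Xi$ is unbounded below. In particular, $\Xi$ is not a constant.
\item[(iv)] The integral (\ref{alpha}) converges, and $\alpha_{c}<-2.12$.
\end{enumerate}
The constant $\alpha_{c}$ is common to the torus and the window. The distribution of $\Xi$ may depend on the geometry.

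\subsection{Representation by a determinant}

We write $\cD(X)=\log\det(1+XX^{T})$. For $u>0$, we set
\begin{equation}
w=uL^{-3/4},\qquad X=\sqrt{w/L}\;m,\qquad R_{L}(u)=\cD(X)-LF(w).
\end{equation}
The eigenvalues of $XX^{T}$ are $wL\lambda_{n}=u\mu_{n}^{(L)}$. Frullani's integral gives
\begin{equation}
\int_{0}^{\infty}\big[\log(1+wt)-t\log(1+w)\big]\frac{dw}{w^{2}}=-t\log t. \label{frullani}
\end{equation}
Summing this over $t=L\lambda_{n}$, we obtain the identity
\begin{equation}
\Xi_{L}=\int_{0}^{\infty}R_{L}(u)\frac{du}{u^{2}}. \label{rep}
\end{equation}
The main task is to show that $R_{L}(u)$ grows with a power of $u$ smaller than one, uniformly in $L$.

The choices $v=1$ and $v=(1+w)^{-1/2}$ in Eq.~(\ref{F}) give $F\le w$ and $F\le\log(1+w)$. Jensen's inequality gives $\cD(X)\le L\log(1+w)$. Since $F$ and $\cD$ are nonnegative,
\begin{equation}
|R_{L}(u)|\le L\log(1+w). \label{trivial}
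\end{equation}

Below, $\|\cdot\|_{p}$ is the Schatten norm, $\|\cdot\|$ is the operator norm, and lattice distances are measured in the maximum norm. The symbol $\lesssim$ denotes an inequality up to an absolute constant.

\subsection{Known properties of the model}

We use five known facts.

(P1) {\it Decay}~\cite{McCoy,DHN}. We have $(1+|z|)^{-1/4}\lesssim G(z)\lesssim(1+|z|)^{-1/4}$. The magnetization at the center of a square of radius $d$ with plus boundary condition is $\lesssim(1+d)^{-1/8}$.

(P2) {\it Correlation inequalities}~\cite{Ginibre,Newman}. For nonnegative couplings and fields, all correlations are nonnegative and increase with these parameters (Griffiths). If two independent systems have parameters $J_{A}\ge|J'_{A}|$, then $\langle\prod_{i}(\sigma_{A_{i}}\pm\sigma'_{A_{i}})\rangle\ge0$ for every choice of signs, where $\sigma_{A}=\prod_{z\in A}\sigma_{z}$ (Ginibre). In zero field, each correlation is at most its Wick sum, so $\langle e^{Y}\rangle\le e^{\langle Y^{2}\rangle/2}$ for any nonnegative linear combination $Y$ of spins (Newman).

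(P3) {\it Mixing rate}. Let $\varphi^{1}_{D}$ and $\varphi^{0}_{D}$ be the wired and free critical Fortuin--Kasteleyn (FK) measures with cluster weight 2 in a square of radius $D$. There is a constant $C$ such that, for $D\ge Cd$ and any event $\mathcal{A}$ in the concentric square of radius $d$,
\begin{equation}
\varphi^{1}_{D}(\mathcal{A})\le(1+Cd/D)\,\varphi^{0}_{D}(\mathcal{A}). \label{mix}
\end{equation}
Indeed, by Theorem 1.6 (ii) and (v) of Ref.~\cite{DM}, conditioning on the bonds outside the large square changes the probability of $\mathcal{A}$ by a factor $1+O(\Delta(D)/\Delta(d))$. Here $\Delta(D)$ is the difference between the wired and free probabilities that the central bond is open. It is of exact order $1/D$~\cite{HS}.

(P4) {\it Transfer matrix}~\cite{ADC}. There is a probability measure $\nu$ on $[0,1]\times[-\pi,\pi]$ such that $G(x,y)=G(y,x)=\int\tau^{|x|}e^{ik'y}\,d\nu(\tau,k')$.

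(P5) {\it Scaling limit}. For distinct macroscopic points $z_{i}$, the rescaled correlation $L^{n/8}\langle\sigma_{\lfloor Lz_{1}\rfloor}\cdots\sigma_{\lfloor Lz_{n}\rfloor}\rangle$ converges. This is proved in Refs.~\cite{CHI,Dubedat} for the plane and in Ref.~\cite{BI} for the torus.

\section{Block structure of the snapshot at $T_{c}$}

\subsection{Boundary effect on correlations}

Suppose that the spins on a set $\Gamma$ are fixed arbitrarily. Given sites $z_{1},\dots,z_{n}$ with $n\le4$, let $d_{\min}$ be the smallest distance between two of them, or between one of them and $\Gamma$. Conditioning on the exterior of disjoint squares around the sites and using (P1), we have
\begin{equation}
|\av{\sigma_{z_{1}}\cdots\sigma_{z_{n}}}|\lesssim(1+d_{\min})^{-n/8}. \label{markov}
\end{equation}

Let $|z-z'|=\delta\ge1$, and let $W$ be a rectangle containing the square of radius $D\ge2\delta$ around $z$. We denote by $G_{W}^{+}$, $G_{W}^{0}$, and $G_{W}^{\xi}$ the mean of $\sigma_{z}\sigma_{z'}$ in $W$ with plus, free, and fixed boundary condition $\xi$. We claim that
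\begin{equation}
0\le G_{W}^{+}-G_{W}^{0}\lesssim\delta^{3/4}/D. \label{boundary}
\end{equation}
By monotonicity we may take $W$ to be the square itself. By Eq.~(\ref{markov}) we may assume that $D/\delta$ is large.

In the free measure ${\rm P}$ on $W$, let $O$ be the event that all boundary spins are equal. Let $O'$ be the event that all spins are equal in the inner square of radius $2\delta$. The indicator of $O$ is a positive combination of spin products. Hence, by Ginibre's inequality, every configuration $\varsigma$ of the inner square satisfies ${\rm P}(O|\varsigma)\le{\rm P}(O|O')$. By Bayes' rule this means
\[
\frac{{\rm P}(\varsigma|O)}{{\rm P}(\varsigma)}\le\frac{{\rm P}(O'|O)}{{\rm P}(O')}.
\]
In the FK coupling, the right side equals $\varphi_{D}^{1}(\mathcal{A})/\varphi_{D}^{0}(\mathcal{A})$, where $\mathcal{A}$ is the event that all inner bonds are open. By Eq.~(\ref{mix}), the two distributions of $\varsigma$ are therefore within $O(\delta/D)$ in total variation. The mean of $\sigma_{z}\sigma_{z'}$ given the boundary of the inner square is $O(\delta^{-1/4})$ by Eq.~(\ref{markov}). This proves Eq.~(\ref{boundary}).

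Now let $\xi$ be the boundary condition induced on $W$ by the surrounding system. We allow nonnegative fields outside the interior of $W$. By (P2), we have $G_{W}^{\xi}\le G_{W}^{+}$, $\langle G_{W}^{\xi}\rangle\ge G_{W}^{0}$, and $G_{W}^{0}\le G(z-z')\le G_{W}^{+}$. Thus
\begin{equation}
\langle G_{W}^{+}-G_{W}^{\xi}\rangle+\langle|G_{W}^{\xi}-G(z-z')|\rangle\lesssim\delta^{3/4}/D. \label{even}
\end{equation}

The same quantity controls the variation of the local magnetization $m_{W}^{\xi}$, by an argument of Lebowitz~\cite{Lebowitz}. Suppose that $W$ is symmetric about the midpoint of $z$ and $z'$, so that $m_{W}^{+}(z)=m_{W}^{+}(z')$. We apply $\langle(\sigma_{z}\mp\sigma'_{z})(\sigma_{z'}\pm\sigma'_{z'})\rangle\ge0$ to copies with boundary conditions $+$ and $\xi$. This gives $m_{W}^{+}(z)\,|m_{W}^{\xi}(z)-m_{W}^{\xi}(z')|\le G_{W}^{+}-G_{W}^{\xi}$. Since $|m_{W}^{\xi}|\le m_{W}^{+}$, we obtain
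\begin{equation}
|m_{W}^{\xi}(z)-m_{W}^{\xi}(z')|^{2}\le2(G_{W}^{+}-G_{W}^{\xi}). \label{odd}
\end{equation}

\subsection{Conditioning on a grid}

Take an integer $N\le L$ larger than a suitable absolute constant, and put
\begin{equation}
r=L/N,\qquad g=wr^{3/4}=uN^{-3/4},\qquad\theta(j)=\min(1,|j|/r).
\end{equation}
Let $\Gamma$ be the grid of horizontal and vertical lines at the positions $\lfloor ar\rfloor$, $a\in\mathbb{Z}$. The intervals $I_{a}=[\lfloor ar\rfloor,\lfloor(a+1)r\rfloor)$, $0\le a<N$, divide $X$ into blocks $X_{ab}$. Given the spins $\xi$ on $\Gamma$, these blocks are independent. We write $\av{\cdot}_{\xi}$ for the conditional mean and define
\[
\bar m(z)=\av{\sigma_{z}}_{\xi},\quad G_{\xi}(z,z')=\av{\sigma_{z}\sigma_{z'}}_{\xi},\quad M=\av{X}_{\xi},\quad B=X-M.
\]
Until the end of Sec.~V we allow nonnegative fields on finitely many sites of $\Gamma$, except where zero field is specified. They do not change the conditional distribution, and they are needed only for (iii).

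Let $K_{ab}$ be the conditional covariance matrix of the entries of $X_{ab}$. The quantity $\|X_{ab}\|_{4}^{4}$ is a sum of four-spin products over the corners of rectangles. Summing Eq.~(\ref{markov}) over a block and using $(w/L)r^{7/4}=g/N$, we have for every $\xi$
\begin{equation}
\|M_{ab}\|_{2}^{2}\lesssim g/N,\qquad\|K_{ab}\|_{2}\lesssim g/N,\qquad\av{\|X_{ab}\|_{4}^{4}}_{\xi}\lesssim(g/N)^{2}. \label{moments}
\end{equation}

Next, let $\delta=|z-z'|$ and let $d$ be the distance from $\{z,z'\}$ to $\Gamma$. Then
\[
\av{|\bar m(z)-\bar m(z')|^{2}}+\av{|G_{\xi}(z,z')-G(z-z')|}\lesssim\min(\delta,1+d)^{2/3}(1+d)^{-11/12}.
\]
For $d<2\delta$ this follows from Eq.~(\ref{markov}). For $d\ge2\delta$, we enlarge the rectangle spanned by $z,z'$ by $d$ on each side and use Eqs.~(\ref{even}) and (\ref{odd}) with Jensen's inequality. Summing over the snapshot at fixed $z'-z$ gives
\begin{equation}
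\sum_{z}\Big[\av{|\bar m(z)-\bar m(z')|^{2}}+\av{|G_{\xi}(z,z')-G(z-z')|}\Big]\lesssim L^{2}r^{-1/4}\,\theta(\delta)^{2/3}. \label{smooth}
\end{equation}
We will often use $wLr^{-1/4}=Ng$.

For $\chi\le L$, let $\Pi_{\chi}$ be the orthogonal projection onto vectors that are constant on each of $\chi$ consecutive intervals of nearly equal length. The variance on an interval is half the mean squared difference of two entries. Hence Eq.~(\ref{smooth}) gives
\begin{equation}
\av{\|M(1-\Pi_{\chi})\|_{2}^{2}}+\av{\|(1-\Pi_{\chi})M\|_{2}^{2}}\lesssim Ng\,(N/\chi)^{2/3}. \label{lowrank}
\end{equation}

\section{Random matrix theory for independent blocks}

In this section $\xi$ is fixed and $g\ge1$. We use the resolvent method for independent columns~\cite{BaiZhou}, with error terms that do not depend on the dimension of the blocks.

\subsection{Self-averaging}

Let $X_{b}=M_{b}+B_{b}$ be the $b$th column of blocks. The matrix $C_{b}=\langle B_{b}B_{b}^{T}\rangle_{\xi}$ is block diagonal, and Eq.~(\ref{moments}) gives $\|C_{b}\|\lesssim g/N$ and $\|C_{b}\|_{2}^{2}\lesssim g^{2}/N$. For a fixed matrix $0\le P\le1$, let $T_{b}=X_{b}^{T}PX_{b}$ and let $\bar T_{b}$ be its mean over $X_{b}$. Then
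\begin{equation}
\av{\|T_{b}-\bar T_{b}\|_{2}^{2}}_{\xi}\lesssim\sum_{a}\av{\|B_{ab}\|_{4}^{4}}_{\xi}+\tr(C_{b}PC_{b}P)+\tr(M_{b}^{T}PC_{b}PM_{b})\lesssim\frac{g^{2}+g\|M_{b}\|_{2}^{2}}{N}. \label{quad}
\end{equation}
The three terms come from $B_{ab}^{T}P_{aa}B_{ab}$, from $B_{ab}^{T}P_{aa'}B_{a'b}$ with $a\ne a'$, and from $B_{b}^{T}PM_{b}$. In the second group, different unordered pairs $\{a,a'\}$ are uncorrelated. Equation~(\ref{quad}) remains valid if $M$ is replaced by any fixed matrix.

We now show that
\begin{equation}
\av{|\cD(X)-\av{\cD(X)}_{\xi}|}_{\xi}\lesssim g^{2}. \label{conc}
\end{equation}
Take $P=(1+\sum_{b'\ne b}X_{b'}X_{b'}^{T})^{-1}$. Then $\cD(X)$ depends on $X_{b}$ only through
\[
\log\det(1+T_{b})=\log\det(1+\bar T_{b})+Y_{b}+O(\|T_{b}-\bar T_{b}\|_{2}^{2}),\qquad Y_{b}=\tr[(1+\bar T_{b})^{-1}(T_{b}-\bar T_{b})].
\]
We expose the columns of blocks one at a time. The $Y_{b}$ give orthogonal martingale differences, and the remainders are bounded by Eq.~(\ref{quad}). So the left side of Eq.~(\ref{conc}) is $\lesssim(\sum_{b}\langle Y_{b}^{2}\rangle_{\xi})^{1/2}+g^{2}$.

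Since $\|1-(1+\bar T_{b})^{-1}\|_{2}\le\|\bar T_{b}\|_{2}\lesssim g$, the difference $Y_{b}-\tr(T_{b}-\bar T_{b})$ has mean square $\lesssim g^{4}/N$. Because $\sigma_{z}^{2}=1$, the norm $\|X_{ab}\|_{2}$ is not random, and therefore
\[
\tr(T_{b}-\bar T_{b})=\sum_{a}\tr\big[(P_{aa}-1)(X_{ab}X_{ab}^{T}-\langle X_{ab}X_{ab}^{T}\rangle_{\xi})\big]+\sum_{a\ne a'}\tr\big[B_{ab}^{T}P_{aa'}(B_{a'b}+2M_{a'b})\big].
\]
We have $0\le1-P_{aa}\le\sum_{b'\ne b}X_{ab'}X_{ab'}^{T}$, so $\langle\|1-P_{aa}\|_{2}^{2}\rangle_{\xi}\lesssim g^{2}$. The first sum thus has mean square $\lesssim g^{4}/N$. The second has mean square $\lesssim\sum_{a}\|K_{ab}\|_{2}^{2}+\max_{a}\|K_{ab}\|\,\|M_{b}\|_{2}^{2}\lesssim g^{2}/N$. This proves Eq.~(\ref{conc}).

\subsection{Variational free energy and its stability}

Consider positive definite $2L\times2L$ matrices $p$ that are block diagonal, with one block for each row interval and one for each column interval. We define
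\begin{equation}
\cK[p]=\av{\mathcal{B}\,p\,\mathcal{B}}_{\xi},\qquad\mathcal{B}=\begin{pmatrix}0&B\\B^{T}&0\end{pmatrix},\qquad\Phi(p)=\tr(p-1-\log p)+\tfrac12\tr(p\,\cK[p]).
\end{equation}
Formulas of this type for log-determinants are known for independent entries~\cite{HLN}. The map $\cK$ is positive and self-adjoint, it preserves the block form, and $\|\cK[1]\|\lesssim g$. The function $\Phi$ attains its minimum at a matrix $q$ satisfying $q^{-1}=1+\cK[q]$. In particular $q\le1$, and
\[
\ell:=1+\log\|q^{-1}\|\lesssim1+\log g.
\]
For $0\le t\le1$, we introduce
\[
Z_{t}=1+(1-t)\cK[q],\qquad\Phi_{t}(p)=\tr(Z_{t}p-1-\log p)+\tfrac{t}{2}\tr(p\,\cK[p]).
\]
Then $\Phi_{1}=\Phi$, and $q$ is a stationary point of every $\Phi_{t}$.

Suppose that $0<p\le1$, and that its residual is split into symmetric matrices as
\begin{equation}
E:=Z_{t}+t\cK[p]-p^{-1}=E_{1}+E_{2}+E_{3},\qquad E_{3}\ge0. \label{residual}
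\end{equation}
Put $\varepsilon=\|E_{1}\|_{2}^{2}+\|E_{2}\|_{1}+\tr(pE_{3})$ and $c_{t}=1-t+t/\|q^{-1}\|$. We claim that
\begin{equation}
0\le\Phi_{t}(p)-\Phi_{t}(q)\le2\ell\varepsilon,\qquad\|p-q\|_{2}^{2}\le2\ell\varepsilon,\qquad\tfrac{t}{2}\big|\tr\big((p-q)\cK[p-q]\big)\big|\le2\ell\varepsilon/c_{t}. \label{stab}
\end{equation}

To prove this we use geodesic convexity, as in operator scaling~\cite{AllenZhu,Kargin}. Write $p=q^{1/2}e^{A}q^{1/2}$, so that $A\le\ell-1$, and let $\phi(s)=\Phi_{t}(q^{1/2}e^{sA}q^{1/2})$. The logarithmic term of $\phi$ is linear in $s$. In an eigenbasis of $A$ with eigenvalues $A_{i}$, the quadratic term is
\[
\frac{t}{2}\sum_{i,j}e^{s(A_{i}+A_{j})}\av{(q^{1/2}\mathcal{B}q^{1/2})_{ij}^{2}}_{\xi},
\]
which is convex. Since $q^{1/2}Z_{t}q^{1/2}=1-t+tq$, we have $\phi''(s)\ge\tr[(1-t+tq)A^{2}e^{sA}]\ge0$. Together with $\phi'(0)=0$, this gives $0\le\phi(1)-\phi(0)\le\phi'(1)$ and
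\begin{equation}
\tr[qA(e^{A}-1)]\le\phi'(1),\qquad c_{t}\tr[A(e^{A}-1)]\le\phi'(1). \label{convex}
\end{equation}

On the other hand, $\phi'(1)=\tr(\dot pE)$ with $\dot p=q^{1/2}Ae^{A}q^{1/2}$, and $-1\le\dot p\le\ell p$. We also have $\|e^{A/2}q^{1/2}\|\le1$, and $x^{2}e^{x}\le\ell x(e^{x}-1)$ for $x\le\ell-1$. Hence $\|\dot p\|_{2}^{2}\le\tr(qA^{2}e^{A})\le\ell\phi'(1)$. It follows that
\[
\phi'(1)\le\sqrt{\ell\phi'(1)}\,\|E_{1}\|_{2}+\ell\|E_{2}\|_{1}+\ell\tr(pE_{3}),
\]
so $\phi'(1)\le2\ell\varepsilon$. This is the first bound in Eq.~(\ref{stab}).

The second bound follows from Eq.~(\ref{convex}), because $p-q=q^{1/2}(e^{A/2}-1)(e^{A/2}+1)q^{1/2}$ and $4(e^{x/2}-1)^{2}\le x(e^{x}-1)$. The third follows from the identity
\[
\tfrac{t}{2}\tr\big((p-q)\cK[p-q]\big)=\Phi_{t}(p)-\Phi_{t}(q)-\tr(e^{A}-1-A)
\]
and the inequality $0\le e^{x}-1-x\le x(e^{x}-1)$.

\subsection{Mean of the determinant}

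We first remove the smooth part of the mean. Let $M'=M(1-\Pi_{\chi})$ and $X'=B+M'$. Then $X'(1-\Pi_{\chi})=X(1-\Pi_{\chi})$. Multiplying a matrix $Y$ by $1-\Pi_{\chi}$ lowers $\cD(Y)$ by at most $\chi\log(1+\|Y\|^{2})$. By Eq.~(\ref{moments}), the means of $\|X\|^{2}$ and $\|X'\|^{2}$ are $\lesssim Ng$. Therefore
\begin{equation}
\av{|\cD(X)-\cD(X')|}_{\xi}\lesssim\chi\log(Ng). \label{rank}
\end{equation}

Next we interpolate between $X'$ and its self-energy, in the manner of Guerra~\cite{Guerra}:
\[
\cD_{t}=\log\det(Z_{t}+\sqrt{t}\,\mathcal{J}),\qquad\mathcal{J}=\begin{pmatrix}0&X'\\-X'^{T}&0\end{pmatrix}.
\]
Let $p$ be the block-diagonal part of $(Z_{t}+\sqrt{t}\,\mathcal{J})^{-1}$, and let $E$ be its residual. Differentiation gives
\begin{equation}
\frac{d\cD_{t}}{dt}=-\tr(p\,\cK[q])+\frac{\tr(1-Z_{t}p)}{2t}=-\frac12\tr(q\,\cK[q])+\frac12\tr\big((p-q)\cK[p-q]\big)-\frac{\tr(pE)}{2t}. \label{derivative}
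\end{equation}
The end points satisfy $\cD_{1}=\cD(X')$ and $\cD_{0}-\frac12\tr(q\,\cK[q])=\Phi(q)$.

It remains to estimate $E$. Let $Z^{\rm row}$ be the row part of $Z_{t}$ and $Z_{b}$ its column blocks. Put $P=(Z^{\rm row}+t\sum_{b}X'_{b}Z_{b}^{-1}X_{b}'^{T})^{-1}$, and let $P^{(b)}$ be the same matrix with the $b$th term omitted. The row blocks of $p$ are $P_{aa}$. With $T_{b}=X_{b}'^{T}P^{(b)}X'_{b}$, the Schur complement and Woodbury formulas give
\[
p_{b}^{-1}=Z_{b}+tT_{b},\qquad P^{(b)}-P=tP^{(b)}X'_{b}\,p_{b}X_{b}'^{T}P^{(b)}.
\]
Thus $0<p\le1$, and the $b$th column block of $E$ is
\[
t(\bar T_{b}-T_{b})-t\big(M_{b}'^{T}P^{(b)}M'_{b}+\cK_{b}[P^{(b)}-P]\big),
\]
where $\cK_{b}$ is the linear map $Y\mapsto\langle B_{b}^{T}YB_{b}\rangle_{\xi}$.

We assign the first term to $E_{1}$ and the second to $E_{2}$, and take $E_{3}=0$. The first term has mean zero and obeys Eq.~(\ref{quad}). The bracket in the second term is positive, and its mean trace is at most
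\[
\|M'_{b}\|_{2}^{2}+\|C_{b}\|_{2}^{2}+\|C_{b}\|\,\|M'_{b}\|_{2}^{2}.
\]
The row blocks are treated by transposition. Since $\|M'\|_{2}^{2}\le\|M\|_{2}^{2}\lesssim Ng$, we obtain $\av{\varepsilon}_{\xi}\lesssim t(g^{2}+\|M'\|_{2}^{2})$.

In $\tr(pE)=\tr(qE_{1})+\tr((p-q)E_{1})+\tr(pE_{2})$, the first term has mean zero and the others are $O(\ell\varepsilon)$ by Eq.~(\ref{stab}). We integrate Eq.~(\ref{derivative}), using the last bound in Eq.~(\ref{stab}) and $\int_{0}^{1}dt/c_{t}\le\ell$. The result is
\begin{equation}
|\av{\cD(X')}_{\xi}-\Phi(q)|\lesssim\ell^{2}\big(g^{2}+\|M'\|_{2}^{2}\big). \label{mean}
\end{equation}

\section{Comparison with the infinite lattice}

\subsection{Dyson equation and its length scale}

By (P1), the measure $\nu$ in (P4) has no mass at $\tau=1$. The spectral measure of $G$ is therefore a mixture of Poisson kernels in $k$. Its $k$ marginal has a density, and by symmetry so does its $k'$ marginal. Hence $f$ exists as a symmetric probability density.

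The stationarity condition of Eq.~(\ref{F}) is the Dyson equation
\begin{equation}
v(k)=\frac{1}{1+\Sigma(k)},\qquad\Sigma(k)=w\int_{k'}f(k,k')v(k'). \label{dyson}
\end{equation}
To solve it, we iterate from $v=0$. The map reverses order, so the even and odd iterates converge to functions $v_{-}\le v_{+}$ with $v_{\pm}(1+\Sigma_{\mp})=1$. Integrating these two equations and using the symmetry of $f$ gives $\int_{k}v_{+}=\int_{k}v_{-}$. Thus $v=v_{+}=v_{-}$ is a solution, and $1/v$ is integrable. The functional in Eq.~(\ref{F}) is convex in $\log v$, so this solution is a minimizer and
\begin{equation}
F(w)=2\int_{k}(v-1-\log v)+\int_{k}(1-v). \label{Fvalue}
\end{equation}

We need two properties of $v$. The first is that its Fourier coefficients have the form
\begin{equation}
\hat v(j)=\delta_{j0}-\omega(j),\qquad\omega(j)\ge0,\qquad\sum_{j}\omega(j)=1-v(0)\le1. \label{omega}
\end{equation}
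Put $\kappa=1-\cos k$. The function $\Sigma$ is a positive mixture of the kernels $(1-\tau^{2})/[(1-\tau)^{2}+2\tau\kappa]$, so it is a Stieltjes function of $\kappa$. A nonzero function is Stieltjes exactly when its reciprocal is a complete Bernstein function (Theorem 7.3 of Ref.~\cite{SSV}), and the latter class is closed under adding positive constants. Hence $1-v=1/(1+1/\Sigma)$ is a bounded Stieltjes function. That is, it is a nonnegative constant plus a positive mixture of the functions $1/(s+1-\cos k)$ with $s>0$. These have positive Fourier coefficients, which proves Eq.~(\ref{omega}). We also see that $v$ increases with $|k|$.

The second property is
\begin{equation}
v(0)+\sum_{j}\omega(j)\,\theta(j)^{2/3}\lesssim w^{-1/2}r^{-3/8}=g^{-1/2}. \label{filter}
\end{equation}
By (P1), the average spin of an $n\times n$ square has variance $\gtrsim n^{-1/4}$. This variance equals $\int_{k}\int_{k'}f\,e_{n}(k)e_{n}(k')$, where
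\[
e_{n}(k)=\Big(\frac{\sin(nk/2)}{n\sin(k/2)}\Big)^{2}\le\min\Big(1,\frac{\pi^{2}}{n^{2}k^{2}}\Big).
\]
The same formula for a line segment shows that the strip $|k|\le k_{0}$ has $f$-mass $\lesssim k_{0}^{1/4}$. So the region where one momentum is below $\epsilon/n$ contributes $\lesssim\epsilon^{1/4}n^{-1/4}$ to the variance. By dyadic summation, the region where one momentum exceeds $1/(\epsilon n)$ contributes $\lesssim\epsilon^{7/4}n^{-1/4}$.

For a small fixed $\epsilon$, the region $\epsilon/n\le|k|,|k'|\le1/(\epsilon n)$ must therefore have $f$-mass $\gtrsim n^{-1/4}$. Integrating $v\Sigma\le1$ over this range of $k$ gives $w\,v(\epsilon/n)^{2}n^{-1/4}\lesssim1/n$. We then average $v(k)=v(0)+\sum_{j}\omega(j)(1-\cos jk)$ over $0\le k\le\epsilon/n$ and find
\[
v(0)+\sum_{|j|\ge n}\omega(j)\lesssim w^{-1/2}n^{-3/8}\qquad(n\ge1).
\]
Since $2/3>3/8$, a dyadic sum yields Eq.~(\ref{filter}).

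\subsection{Trial matrix}

Let $\mathsf{T}_{a}(v)$ be the Toeplitz matrix $\hat v(x-x')$ on $I_{a}$. We take for $p$ the matrix with these blocks on all row and column intervals. Then $0<p\le1$. We compute its residual (\ref{residual}) at $t=1$ on a row block. Column blocks are treated in the same way.

For $x,x'\in I_{a}$, write $z=(x,y)$ and $z'=(x',y')$. Then
\[
\cK[p](x,x')=\frac{w}{L}\sum_{b}\sum_{y,y'\in I_{b}}\hat v(y-y')\big[G_{\xi}(z,z')-\bar m(z)\bar m(z')\big].
\]
Equation~(\ref{dyson}) gives $\hat\Sigma(x)=w\sum_{j}G(x,j)\hat v(j)$. Hence $E=E_{1}+E_{2}+E_{3}$ with
\begin{align*}
E_{1}(x,x')&=\frac{w}{L}\sum_{b}\sum_{y,y'\in I_{b}}\hat v(y-y')\big[G_{\xi}(z,z')-G(z-z')\big],\\
E_{2}(x,x')&=-\sum_{b}\big[M_{ab}\mathsf{T}_{b}(v)M_{ab}^{T}\big](x,x'),\\
E_{3}(x,x')&=\big[\mathsf{T}_{a}(1/v)-\mathsf{T}_{a}(v)^{-1}\big](x,x')+\frac{w}{L}\sum_{b,j}\min(|j|,|I_{b}|)\,\omega(j)\,G(x-x',j).
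\end{align*}

We begin with $E_{3}$. Its first part is positive by the Cauchy--Schwarz inequality, and its second part is positive by (P4). Parseval's identity for $v\cdot(1/v)=1$ gives
\[
\vartheta_{a}:=\tr[\mathsf{T}_{a}(v)\mathsf{T}_{a}(1/v)-1]=\sum_{j}\min(|j|,|I_{a}|)\,\omega(j)\hat\Sigma(j),
\]
and $\hat\Sigma(j)\le wG(j,0)$ by Eq.~(\ref{omega}). Using $\theta(j)G(j,0)\lesssim r^{-1/4}\theta(j)^{2/3}$ and Eq.~(\ref{filter}), we obtain
\begin{equation}
2\sum_{a}\vartheta_{a}\le\tr(pE_{3})\lesssim wL\sum_{j}\omega(j)\theta(j)G(j,0)\lesssim Ng^{1/2}. \label{E3}
\end{equation}

The matrix $E_{2}$ is negative, so its trace norm is a sum of quadratic forms. For a vector $\psi$ on $I_{b}$, extended by zero,
\[
\psi^{T}\mathsf{T}_{b}(v)\psi=v(0)\sum_{y}\psi(y)^{2}+\frac12\sum_{j}\omega(j)\sum_{y}[\psi(y+j)-\psi(y)]^{2}.
\]
We apply this to the rows of $\bar m$. Pairs inside $I_{b}$ are controlled by Eq.~(\ref{smooth}). If only one point of a pair lies in $I_{b}$, that point is within distance $|j|$ of $\Gamma$, and Eq.~(\ref{markov}) gives the same bound for the sum of these terms. Equation~(\ref{smooth}) also controls $\tr(pE_{1})$, in which the displacement $(j,j')$ has weight $\hat v(j)\hat v(j')$. With Eq.~(\ref{filter}) and $\sum_{j}|\hat v(j)|\le2$, we obtain
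\begin{equation}
\av{\|E_{2}\|_{1}}+\av{|\tr(pE_{1})|}\lesssim wLr^{-1/4}g^{-1/2}=Ng^{1/2}. \label{E2}
\end{equation}

We can now evaluate $\Phi(p)$. Since $\tr p=2L\int_{k}v$, Eqs.~(\ref{residual}) and (\ref{Fvalue}) give
\[
\Phi(p)-LF(w)=\tfrac12\tr(pE)-\Big[\tr\log p-2L\int_{k}\log v\Big].
\]
Jensen's inequality gives $\tr\log\mathsf{T}_{a}(v^{\pm1})\ge\pm|I_{a}|\int_{k}\log v$. The sum of the two left sides is at most $\vartheta_{a}$, because $\log x\le x-1$. So the square bracket lies between $0$ and $2\sum_{a}\vartheta_{a}$, and
\begin{equation}
\av{|\Phi(p)-LF(w)|}\lesssim Ng^{1/2}. \label{trial}
\end{equation}

Finally we estimate $\|E_{1}\|_{2}$. This is the only step that requires zero field. Fix $x,x'\in I_{a}$ and $j$. Let $\eta_{y}=G_{\xi}(z,z')-G(z-z')$ for $z=(x,y)$ and $z'=(x',y+j)$ if these sites share a block, and let $\eta_{y}=0$ otherwise. Equation~(\ref{markov}) gives nonrandom bounds $|\eta_{y}|\le\bar\eta_{y}$ with
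\[
\sum_{x,x'\in I_{a}}\sum_{y}\bar\eta_{y}^{\,n}\lesssim Lr^{2-n/4}\qquad(n=1,2).
\]
Suppose that the distance $D$ between $y$ and $y'$, taken cyclically on the torus, is a large multiple of $r$. Choose a rectangle $W$ bounded by grid lines and lying between the squares of radii $D/4$ and $D/3$ around $z$. Then $\eta_{y'}$ depends only on grid spins outside the interior of $W$. Conditioning on these spins and using Eq.~(\ref{even}), we have $|\av{\eta_{y}\eta_{y'}}|\lesssim\bar\eta_{y'}r^{3/4}/D$. Therefore
\[
\Big\langle\Big(\sum_{y}\eta_{y}\Big)^{2}\Big\rangle\lesssim r\sum_{y}\bar\eta_{y}^{2}+r^{3/4}\log N\sum_{y}\bar\eta_{y}.
\]
We sum over $x,x',a$ and use Minkowski's inequality in $j$. This gives $\av{\|E_{1}\|_{2}^{2}}\lesssim w^{2}r^{3/2}\log N=g^{2}\log N$. By Eqs.~(\ref{stab}), (\ref{E3}), and (\ref{E2}), we have in zero field
\begin{equation}
\av{\Phi(p)-\Phi(q)}\lesssim(1+\log g)\big(g^{2}\log N+Ng^{1/2}\big). \label{gap}
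\end{equation}

\subsection{Estimate at all length scales}

We choose $\chi=\lceil Ng^{3/5}\rceil$, so that the right side of Eq.~(\ref{lowrank}) is $\lesssim Ng^{3/5}$. Since $\Phi(q)\le\Phi(p)$, Eqs.~(\ref{conc}), (\ref{rank}), (\ref{mean}), and (\ref{trial}) bound the positive part of $R_{L}$ for $g\ge1$:
\begin{equation}
\av{\max(R_{L}(u),0)}\lesssim(1+\log g)^{2}\big(g^{2}+Ng^{3/5}\big)+Ng^{3/5}\log N. \label{upper}
\end{equation}
In zero field, Eq.~(\ref{gap}) gives the same bound for $\av{|R_{L}(u)|}$ with the additional term $(1+\log g)g^{2}\log N$. If $\chi>L$, both bounds follow directly from Eq.~(\ref{trivial}). Thus no upper restriction on $N$ or $\chi$ is needed.

Taking $N=\lceil u^{28/41}\rceil$ makes $g$ of order $u^{20/41}$. We conclude that, in zero field and for all $L$,
\begin{equation}
\av{|R_{L}(u)|}\lesssim u^{40/41}\log^{2}u\qquad(u\ge u_{0}), \label{key}
\end{equation}
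where $u_{0}$ is an absolute constant.

\section{Scaling relation for the entropy at $T_{c}$}

\subsection{Limit of the entanglement spectrum}

Take $u=1$, so that the squared singular values of $X=L^{-7/8}m$ are $\mu_{n}^{(L)}$. The estimates of Sec.~III apply with $g=N^{-3/4}$. In the block expansion of $\langle\tr(BB^{T})^{2}\rangle_{\xi}$, a term vanishes unless its two row indices or its two column indices coincide. Equations~(\ref{moments}) and (\ref{lowrank}) therefore give
\[
\av{\|B\|_{4}^{4}}\lesssim N^{-1/2},\qquad\av{\|M-\Pi_{\chi}M\Pi_{\chi}\|_{2}^{4}}\lesssim N^{1/2}(N/\chi)^{2/3}.
\]
Choosing first $N$ and then $\chi$ large, we find
\begin{equation}
\lim_{\chi\to\infty}\limsup_{L\to\infty}\av{\|X-\Pi_{\chi}X\Pi_{\chi}\|_{4}^{4}}=0. \label{compact}
\end{equation}

For fixed $\chi$, the matrix $\Pi_{\chi}X\Pi_{\chi}$ is equivalent to a $\chi\times\chi$ matrix of rescaled block magnetizations. Their convergence follows as in Ref.~\cite{CGN}. By Newman's inequality and Eq.~(\ref{markov}), the rescaled correlations in (P5) are uniformly integrable. So all joint moments converge. The limiting moments obey Gaussian bounds and determine the distribution.

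The map from a matrix to its singular values is a contraction for the 4-norm. Hence Eq.~(\ref{compact}) shows that $\mu^{(L)}$ converges in distribution among square-summable sequences. It also shows that $\sum_{n}(\mu_{n}^{(L)})^{2}=\|X\|_{4}^{4}$ is uniformly integrable.

\subsection{Finite-size correction and sum rule}

Since $u\sum_{n}\mu_{n}^{(L)}=wL$, we can write
\begin{equation}
R_{L}(u)=Q(u;\mu^{(L)})+L\Psi(uL^{-3/4}),\qquad Q(u;\mu)=\sum_{n}[\log(1+u\mu_{n})-u\mu_{n}], \label{split}
\end{equation}
where $\Psi(w)=w-F(w)$. The function $Q$ is continuous on square-summable sequences, and $|Q|\le u^{2}\sum_{n}\mu_{n}^{2}/2$. The function $\Psi$ is nonnegative, convex, and zero at the origin.

Equation~(\ref{key}) at $u=u_{0}$ shows that $L\Psi(u_{0}L^{-3/4})$ is bounded. Therefore $\Psi(w)\lesssim w^{4/3}$, and by convexity $\Psi'(w)\lesssim w^{1/3}$. In particular the integral (\ref{alpha}) converges, and
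\begin{equation}
\av{|R_{L}(u)|}\lesssim u^{4/3}\qquad(u\le u_{0}). \label{small}
\end{equation}

Let $A_{1}$ and $A_{2}$ be limit points of $\Psi(w)/w^{4/3}$ as $w\to0$. By the bound on $\Psi'$, for any fixed $u$ each of them is attained along a subsequence of $w=uL^{-3/4}$. Equation~(\ref{key}) and Fatou's lemma give $\langle|Q(u;\mu)+A_{i}u^{4/3}|\rangle\lesssim u^{40/41}\log^{2}u$. Letting $u\to\infty$ shows that $A_{1}=A_{2}=:A_{0}$. Thus $R_{L}$ converges in distribution, locally uniformly in $u$, to
\[
R(u)=Q(u;\mu)+A_{0}u^{4/3},
\]
which also satisfies Eqs.~(\ref{key}) and (\ref{small}).

These two bounds make both ends of the integral (\ref{rep}) small in mean, uniformly in $L$. The middle part converges in distribution and is uniformly integrable. Hence
\begin{equation}
\Xi_{L}\longrightarrow\Xi=\int_{0}^{\infty}R(u)\frac{du}{u^{2}} \label{Xi}
\end{equation}
in distribution, and the means converge.

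For $1<{\rm Re}\,s<2$, we have $\int_{0}^{\infty}[\log(1+u)-u]u^{-s-1}du=\pi/(s\sin\pi s)$. All terms of $Q$ have the same sign. So the bounds on $R$ imply, with probability one, that $\zeta(s)$ converges for ${\rm Re}\,s>4/3$, and that for $4/3<{\rm Re}\,s<2$
\[
\zeta(s)=\frac{s\sin\pi s}{\pi}\Big[\int_{0}^{1}Q\,\frac{du}{u^{s+1}}+\int_{1}^{\infty}R\,\frac{du}{u^{s+1}}-\frac{A_{0}}{s-4/3}\Big].
\]
The right side is meromorphic for $40/41<{\rm Re}\,s<2$. Near $s=1$ the bracket equals $\int_{0}^{\infty}R\,u^{-s-1}du$. Therefore
\begin{equation}
\zeta(1)=0,\qquad\zeta'(1)=-\Xi.
\end{equation}
This completes the proof of (i) and (ii).

\subsection{Sample-to-sample fluctuation}

To prove (iii), we show that a large magnetization lowers $\Xi_{L}$ without bound. Fix a large $N_{0}$, and let $r_{0}=L/N_{0}$. We apply the field $h=r_{0}^{-7/8}$ on the horizontal lines of the $N_{0}$-grid within the snapshot, and call the resulting measure ${\rm P}_{h}$. The sum $Y$ of the spins on one side of a block has $\langle Y^{2}\rangle\lesssim r_{0}^{7/4}=h^{-2}$. By Newman's inequality, the density of ${\rm P}_{h}$ with respect to the zero-field measure ${\rm P}$ has a second moment bounded uniformly in $L$. Thus every event satisfies
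\begin{equation}
{\rm P}_{h}(\mathcal{A})^{2}\le C(N_{0})\,{\rm P}(\mathcal{A}). \label{contig}
\end{equation}

For a site $z$, we keep the field only on the bottom side of its block. By (P2),
\[
\av{\sigma_{z}}_{h}\ge h\av{\sigma_{z}Y}/\langle e^{hY}\rangle\gtrsim r_{0}^{-1/8}.
\]
Here we used $\av{\sigma_{z}\sigma_{z'}}\gtrsim r_{0}^{-1/4}$ within a block, which follows from (P1) and Eq.~(\ref{boundary}) for large $N_{0}$. So $\mathcal{M}=L^{-15/8}\sum_{z}\sigma_{z}$ has $\av{\mathcal{M}}_{h}\gtrsim N_{0}^{1/8}$, while Eq.~(\ref{markov}) gives $\av{\mathcal{M}^{2}}_{h}\lesssim N_{0}^{1/4}$. Testing $m$ on constant vectors shows that $\mu_{1}^{(L)}\ge\mathcal{M}^{2}$. The Paley--Zygmund inequality then gives an absolute constant $c_{1}>0$ with
\begin{equation}
{\rm P}_{h}\big(\mu_{1}^{(L)}\ge c_{1}N_{0}^{1/4}\big)\ge c_{1}. \label{large}
\end{equation}

We divide the integral (\ref{rep}) at $U=g_{0}N_{0}^{3/4}$, where $g_{0}\ge1$. Keeping only the first of the nonpositive terms of $Q$ in Eq.~(\ref{split}), we have
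\[
\int_{0}^{U}R_{L}\frac{du}{u^{2}}\le\mu_{1}^{(L)}\big[1-\log(1+U\mu_{1}^{(L)})\big]+O(U^{1/3}).
\]
On the event in Eq.~(\ref{large}), this is at most $-\frac12c_{1}N_{0}^{1/4}\log N_{0}$ once $N_{0}$ is large enough in terms of $g_{0}$.

For $u\ge U$, let $N$ be the smallest multiple of $N_{0}$ with $N\ge u^{28/41}$. This grid contains the support of the field, so Eq.~(\ref{upper}) holds for ${\rm P}_{h}$. As long as $N=N_{0}$, we have $g\ge g_{0}$ and $g^{2}\le N_{0}g^{3/5}$. For larger $u$, the bound is $\lesssim u^{40/41}\log^{2}u$. Integration gives
\[
\Big\langle\int_{U}^{\infty}\max(R_{L},0)\frac{du}{u^{2}}\Big\rangle_{h}\lesssim N_{0}^{1/4}\big(1+g_{0}^{-2/5}\log N_{0}\big).
\]
We fix $g_{0}$ large and apply Markov's inequality. For all large $N_{0}$ and all $L\ge N_{0}$, this yields
\[
{\rm P}_{h}\big(\Xi_{L}\le-\tfrac14c_{1}N_{0}^{1/4}\log N_{0}\big)\ge c_{1}/2.
\]
By Eq.~(\ref{contig}), the same event has zero-field probability bounded away from zero as $L\to\infty$. By Eq.~(\ref{Xi}), $\Xi$ lies in this closed half-line with positive probability. Since $N_{0}$ is arbitrarily large, (iii) follows.

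\subsection{The constant term}

Let $F_{0}(w)=\min_{0<v\le1}[2(v-1-\log v)+wv^{2}]$, where $v$ is now a number. At the minimum, $w=(1-v)/v^{2}$ and $F_{0}'=v^{2}$. Integrating by parts and changing the variable to $v$, we find
\begin{equation}
\int_{0}^{\infty}[F_{0}(w)-\log(1+w)]\frac{dw}{w^{2}}=\int_{0}^{\infty}\Big[v^{2}-\frac{1}{1+w}\Big]\frac{dw}{w}=-\frac12. \label{page}
\end{equation}
Let $f_{1}(k)=\int_{k'}f(k,k')$. Using $2v(k)v(k')\le v(k)^{2}+v(k')^{2}$ in Eq.~(\ref{F}) gives $F(w)\le\int_{k}F_{0}(wf_{1}(k))$. Equations~(\ref{frullani}) and (\ref{page}) then imply
\begin{equation}
\alpha_{c}\le-\frac12-\int_{k}f_{1}\log f_{1}. \label{alphabound}
\end{equation}

The relative entropy of $f_{1}$ with respect to the density proportional to $|2\sin(k/2)|^{-3/4}$ is nonnegative. Since $-\log|2\sin(k/2)|=\sum_{n\ge1}\cos(nk)/n$, Abel summation gives
\[
\int_{k}f_{1}\log f_{1}\ge\frac34\sum_{n\ge1}\frac{G(n,0)}{n}-\log\frac{\Gamma(1/4)}{\Gamma(5/8)^{2}},
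\]
where $\Gamma$ here denotes the gamma function.

By (P4), $G(n,0)\ge G(n,n)$. The diagonal correlations are known exactly~\cite{McCoy}: $G(1,1)=2/\pi$, and for $n\ge2$
\[
\frac{G(n,n)}{G(n-1,n-1)}=\prod_{j\ge n}\Big(1-\frac{1}{4j^{2}}\Big)\ge\prod_{j\ge n}\Big(1-\frac{1}{j^{2}}\Big)^{1/4}=\Big(\frac{n-1}{n}\Big)^{1/4}.
\]
Hence $G(n,0)\ge(2/\pi)n^{-1/4}$. With $\sum_{n}n^{-5/4}>4.595$ and $\Gamma(1/4)/\Gamma(5/8)^{2}<1.762$, we obtain
\begin{equation}
\alpha_{c}<-\frac12-\frac{3}{2\pi}\times4.595+\log1.762<-2.12.
\end{equation}
This proves (iv).

\section{Discussion and Summary}

The three terms of Eq.~(\ref{main}) have different origins. The term $\log L$ counts the singular values. The constant $\alpha_{c}$ depends only on the lattice two-point function. The amplitude $\Xi$ is determined by the continuum magnetization field and varies from one snapshot to another.

The sum rule explains the form of the correction. Substituting $\lambda_{n}=L^{-1/4}\mu_{n}$ in the entropy and regularizing the sums by $\zeta$ gives $L^{-1/4}[\frac14\zeta(1)\log L-\zeta'(1)]$. Each of the first eigenvalues contributes at order $L^{-1/4}\log L$. These contributions cancel in the regularized sum, because the constraint $\sigma_{z}^{2}=1$ fixes the trace in Eq.~(\ref{split}).

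Our results correct Ref.~\cite{Matsueda} in two respects. First, the limit of $S-\log L$ lies strictly below $-2$. The approach is slow, since $L^{-1/4}$ is still about $0.2$ at $L=512$, and a gradual decrease with $L$ was indeed reported there at $T=2.27J$. Second, (i) shows that $S_{\chi}=-\sum_{n\le\chi}\lambda_{n}\log\lambda_{n}$ tends to zero for fixed $\chi$. So the $\frac16\log\chi$ law is a finite-size effect, in agreement with Ref.~\cite{Imura}. We also note that Eq.~(\ref{page}) is the known constant for uncorrelated matrices~\cite{Page}. The high-temperature value $-\pi/4$ in Ref.~\cite{Matsueda} results from a missing factor $2/\pi$ in the Mar\v{c}enko--Pastur integral.

In summary, we have proved that the entropy of a critical Ising snapshot is $\log L+\alpha_{c}$ plus a random correction of exact order $L^{-1/4}$, and we have identified the limit of its amplitude as $-\zeta'(1)$. We have not evaluated $\alpha_{c}$ or the distribution of $\Xi$ in closed form, and we do not expect the exponent $40/41$ to be optimal. Section~III relies on inequalities and exponents specific to the Ising model, so the 3-state Potts model is left for future work.

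\end{document}
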